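\documentclass[leqno,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,top=2cm,bottom=2.5cm,left=2cm,right=2cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\divv}{\mathrm{div}\,}
\newcommand{\dd}{{\rm\,d}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\reach}{\rightsquigarrow}
\DeclareMathOperator*{\esup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Forced rapid space-time decay of Navier--Stokes flows\\ with arbitrarily large initial data}
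\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the incompressible Navier--Stokes equations on $\R^n$, $n\ge2$, with a control force. Given an integer $m\ge0$ and an arbitrarily small open set, we construct finitely many smooth forcing profiles supported in this set with the following property. For every sufficiently localized initial velocity, of any size, a time-dependent linear combination of these profiles produces a global bounded solution decaying like $(1+|x|+\sqrt t)^{-(n+1+m)}$. This removes both the smallness condition and the vanishing moment conditions from a recent theorem of Brandolese and Pageard. The main step is an approximate controllability result by forces which are at once finite-dimensional and localized in space. We also show that a bounded force with compact spatial support cannot, in general, produce all the algebraic decay rates simultaneously.
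\end{abstract}

\section{Introduction}

This paper deals with the Cauchy problem for a forced viscous incompressible fluid filling $\R^n$, with $n\ge2$:
\begin{equation}
\label{NS}
\tag{NS}
\begin{cases}
\partial_t u-\Delta u+(u\cdot\nabla)u+\nabla\pi=\F,\\
\divv u=0,\\
u(\cdot,0)=u_0.
\end{cases}
\end{equation}
When $\F=0$, a generic localized velocity instantly develops a tail of size $|x|^{-(n+1)}$, as follows from the integral identities of Dobrokhotov and Shafarevich \cite{DS94}; see \cite{BraM02}. The corresponding threshold for large times is $t^{-(n+1)/2}$ in the uniform norm, or $t^{-(n+2)/4}$ in $L^2$ \cite{Sch91,MS01}. Unforced flows with better decay are exceptional. They have been obtained from symmetries \cite{Bra04} and, as regards the time variable, on invariant manifolds of finite codimension \cite{GW1}.

Brandolese and Okabe \cite{BraOka1,BraOka2} proposed to go beyond these thresholds by means of a force $\F=\divv f$. For small data, they obtained $\|u(t)\|_{L^2}=o(t^{-(n+2)/4})$, provided the heat flow of $u_0$ decays in this way, with $f$ compactly supported in space and time. Brandolese and Pageard \cite{BraPag} then reached the pointwise rates $|x|^{-(n+1+m)}$ and $t^{-(n+1+m)/2}$ for every $m$, using finitely many fixed profiles supported in a given box. Their global result requires $u_0$ to be small in weighted norms and to satisfy
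\begin{equation}
\label{moments}
\int x^\alpha u_0(x)\dd x=0\qquad\text{for all }|\alpha|\le m.
\end{equation}
For large data, they obtain the spatial decay on a time interval whose length shrinks as the size of $u_0$ grows.

\medskip

We show that neither smallness nor \eqref{moments} is needed, in any dimension, and that one can still work with finitely many profiles, fixed in advance and supported in an arbitrarily small region. For large data the force has an additional task: it must keep the solution regular. We achieve this by steering the fluid close to rest in a short time, without spoiling its spatial decay along the way.

Two classical methods give global controllability results for fluids. Coron's return method \cite{Cor96,CorF96} uses forces that are localized in space but range over an infinite-dimensional space. The method of Agrachev and Sarychev \cite{AS05}, extended to three dimensions by Shirikyan \cite{Shi06}, uses finitely many Fourier modes, which act everywhere. Agrachev \cite[Section VII]{Agr14} asked whether the two constraints can be met together. On the two-dimensional torus, Nersesyan and Rissel \cite{NR25} obtained a partial answer, with time-dependent profiles and a control region containing two cuts, and Rissel \cite{Ris25} gave a positive answer for the Boussinesq system. Proposition~\ref{prop:control} below is a result of this kind for the Navier--Stokes equations on $\R^n$. We do not treat the periodic problem here.

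\subsection{Main result}

Let $m\ge0$ be an integer. The initial velocity will always satisfy
\begin{subequations}
\begin{equation}
\label{hyp1}
\esup_{x\in\R^n}\,(1+|x|)^{n+1+m}|u_0(x)|<\infty.
\end{equation}
For the estimates on an unbounded time interval we also assume
\begin{equation}
\label{hyp2}
\int(1+|x|)^{m+1}|u_0(x)|\dd x<\infty.
\end{equation}
\end{subequations}
These are the two quantities that have to be small in \cite{BraPag}. By a \emph{solution} of \eqref{NS} we mean a bounded vector field such that
\[
u(t)=e^{t\Delta}u_0-\int_0^te^{(t-s)\Delta}\P\bigl(\divv(u\otimes u)-\F\bigr)(s)\dd s.
\]
For given $u_0$ and $\F$, there is at most one solution in this class.

\begin{theorem}
\label{th:1}
Let $n\ge2$ and $m\ge0$ be integers, and let $K\subset\R^n$ be a nonempty open set. There exist finitely many matrix fields $\Phi_1,\ldots,\Phi_J\in C_0^\infty(K;\R^{n\times n})$, depending only on $n$, $m$ and $K$, with the following property. For every $T\in(0,+\infty]$ and every divergence-free $u_0$ satisfying \eqref{hyp1}, one can choose $a_1,\ldots,a_J\in L^\infty(0,T)$ so that, for
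\begin{equation}
\label{force}
\F=\divv f,\qquad f(x,t)=\sum_{j=1}^Ja_j(t)\Phi_j(x),
\end{equation}
the following assertions hold.
\begin{enumerate}[label=\roman*)]
\item If $T<+\infty$, then \eqref{NS} has a solution on $[0,T]$, and
\begin{equation}
\label{conc1}
\esup_{t\in[0,T]}|u(x,t)-e^{t\Delta}u_0(x)|=\OO\bigl(|x|^{-(n+m+3/2)}\bigr)\qquad\text{as }|x|\to+\infty.
\end{equation}
In particular, $\esup_{t\in[0,T]}|u(x,t)|$ is $\OO(|x|^{-(n+1+m)})$, and it is $o(|x|^{-(n+1+m)})$ whenever $u_0$ is.
\item If $T=+\infty$ and $u_0$ also satisfies \eqref{hyp2}, then \eqref{NS} has a global solution, and there is a constant $C$, depending on $u_0$, such that
\begin{equation}
\label{conc2}
|u(x,t)|\le C\bigl(1+|x|+\sqrt t\bigr)^{-(n+1+m)},\qquad
\|f(t)\|_{L^\infty}\le C(1+t)^{-(n+3+m)/2}.
\end{equation}
\end{enumerate}
\end{theorem}

Thus all the decay estimates of \cite[Theorem 1.1]{BraPag} hold with no restriction on the size of $u_0$, on its moments, or on $T$. For instance, the theorem applies to every divergence-free Schwartz field and every $m$. The force has to depend on $m$, however, even for small and compactly supported data.

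\begin{proposition}
\label{prop:sharp}
Let $R>0$. There is a divergence-free $u_0\in C_0^\infty(\R^n)$ such that the following holds for $u_0$ and all its nonzero multiples. If $T>0$ and $\F$ is a bounded force supported in $\{|x|\le R\}\times[0,T]$, then \eqref{NS} has no solution satisfying $\esup_{t\in[0,T]}|u(x,t)|=\OO(|x|^{-k})$ for every $k$.
\end{proposition}

\begin{remark}
The proof of Theorem~\ref{th:1} combines three mechanisms.

First, the slowly decaying part of the pressure gradient is generated by the pairings of $u\cdot\nabla u$ with gradients of harmonic polynomials. We cancel finitely many of them by a localized feedback. This is a variant of the feedback of \cite{BraPag}, chosen so that the modified Leray operator is still a projection.

Second, we force a strong flow $\zeta/\delta$ during a time $\delta$. If the vorticity of $\zeta$ is supported in $K$, this takes only three profiles. As $\delta\to0$, the rest of the velocity evolves by the Euler equations linearized at $\zeta$. This scaling is the one of the return method; see also \cite{Ner21,NR25}. The limit dynamics is reversible, so we can run it, add a profile, and run it backwards. Such conjugations are a standard device of geometric control \cite{Jur97}, and their effect is to add a transported copy of the profile. The new point is that finitely many profiles then generate everything. Uniform flows produce the translates of two special bump functions, from which arbitrarily narrow bumps can be recovered (Lemma~\ref{lem:two}). Linear flows then give all the forces supported in a small ball, and potential flows carry this ball over the whole space.

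Third, once the velocity is small, we remove its moments by a linear control and use the bilinear operator $\widetilde B_m$ introduced in \cite{BraPag}. The velocity cannot be made small in the norm \eqref{hyp1}, so we need a bilinear estimate which gains decay (Lemma~\ref{lem:bilin}).

Compared with \cite{BraPag}, we use more profiles, and they are derivatives of a single function only in this last stage. We obtain no quantitative bound on the force during the short steering stage. Unlike the forces of \cite{BraOka1,BraOka2}, ours is not compactly supported in time.
\end{remark}

\subsection{Preliminaries}

The hypotheses and conclusions of Theorem~\ref{th:1} are invariant under translations. After shrinking $K$, we may therefore assume that $K=B_{4r}$ for some $r>0$, where $B_r=\{|x|<r\}$. We set
\[
N:=n+1+m,\qquad\sigma:=N-\tfrac12,\qquad p:=4n.
\]
For $\gamma\ge0$ and an integer $k\ge0$, the spaces $L^\infty_\gamma$ and $W^k_\gamma$ are defined by the norms
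\[
|g|_\gamma:=\|\jp x^\gamma g\|_{L^\infty},\qquad
\|g\|_{k,\gamma}:=\sum_{|\alpha|\le k}\|\jp x^\gamma\partial^\alpha g\|_{L^p}.
\]
Test functions are dense in $W^k_\gamma$. We abbreviate $\|\cdot\|_k:=\|\cdot\|_{k,\sigma}$, we let $\HH^k$ be the space of divergence-free fields in $W^k_\sigma$, and $\HH^\infty:=\bigcap_k\HH^k$. For fields on $\R^n\times[0,\infty)$, the space $X_\gamma$ is defined by
\[
\|u\|_{X_\gamma}:=\esup_{x,t}\,\bigl(1+|x|+\sqrt t\bigr)^\gamma|u(x,t)|.
\]

Since $p>2n$, we have $\|g\|_0\lesssim|g|_N$, and Sobolev's inequality gives $|g|_\sigma\lesssim\|g\|_1$. As $2\sigma\ge\sigma+1$, Leibniz' rule yields
\begin{equation}
\label{prod}
\|v\cdot\nabla w\|_{0,\sigma+1}\lesssim|v|_\sigma\|w\|_1,\qquad
\|v\cdot\nabla w\|_{k,\sigma+1}\lesssim\|v\|_k\|w\|_{k+1}\quad(k\ge1).
\end{equation}
From $\jp x\le2\jp{x-y}\jp y$ and Young's inequality we get, for $t$ in a bounded interval,
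\begin{equation}
\label{heat}
\begin{split}
&\|e^{t\Delta}g\|_{k,\gamma}+\sqrt t\,\|e^{t\Delta}g\|_{k+1,\gamma}\lesssim\|g\|_{k,\gamma},\\
&|e^{t\Delta}g|_\gamma\lesssim|g|_\gamma,\qquad|e^{t\Delta}g|_\gamma\lesssim t^{-1/8}\|g\|_{0,\gamma}.
\end{split}
\end{equation}
In the same way, $e^{t\Delta}$ preserves condition \eqref{hyp2}. The heat kernel $G$ and the kernel $F$ of $e^{t\Delta}\P\,\mathrm{div}$ satisfy (see \cite{Miy02})
\begin{equation}
\label{kernels}
\begin{split}
&|\partial_x^\alpha G(x,t)|\le C_\alpha\bigl(|x|+\sqrt t\bigr)^{-(n+|\alpha|)},\\
&|\partial_x^\alpha F(x,t)|\le C_\alpha\bigl(|x|+\sqrt t\bigr)^{-(n+1+|\alpha|)},\qquad\|F(\cdot,t)\|_{L^1}\le Ct^{-1/2}.
\end{split}
\end{equation}

For a scalar function $\psi$ and $i\ne j$, the field $\nabla_{ij}\psi:=(\partial_j\psi)e_i-(\partial_i\psi)e_j$ is divergence-free. We use three forms of Poincar\'e's lemma \cite[\S4]{BottTu}, in which $B$ is a ball:
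\begin{enumerate}[label=(P\arabic*)]
\item a field in $C_0^\infty(B)$ with zero mean is the divergence of a matrix field in $C_0^\infty(B)$;
\item a divergence-free field in $C_0^\infty(B)$ is a sum of fields $\nabla_{ij}\psi_{ij}$ with $\psi_{ij}\in C_0^\infty(B)$;
\item a divergence-free polynomial field is a sum of fields $\nabla_{ij}\psi_{ij}$ with polynomial $\psi_{ij}$.
\end{enumerate}

\subsection*{Notation}

We write $\jp x=(1+|x|^2)^{1/2}$, and $e_1,\ldots,e_n$ is the canonical basis. Integrals without a domain are over $\R^n$. The Leray projector is $\P g=g-\nabla\divv(\Gamma*g)$, where $\Gamma$ is the fundamental solution of $\Delta$. For vector fields we put $(D\zeta)_{ij}=\partial_j\zeta_i$, $\Omega_\zeta=D\zeta-(D\zeta)^\top$ and $[\zeta,w]=\zeta\cdot\nabla w-w\cdot\nabla\zeta$. The space of harmonic polynomials of degree at most $\ell$ which vanish at the origin is denoted by $\mathcal P_\ell$. Constants implicit in $\lesssim$ may depend on $n$, $m$, $K$ and on the indices of the norms.

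\section{Proof of Theorem \ref{th:1}}

\subsection{A projection preserving the spatial decay}

We start with a weighted estimate of a classical type (compare \cite{McO79}).

\begin{lemma}
\label{lem:leray}
Let $k,\ell\ge0$ be integers and $\gamma=n+\ell+\frac12$. If $g\in W^k_\gamma$ satisfies
\begin{equation}
\label{harm}
\int g\cdot\nabla H\dd x=0\qquad\forall H\in\mathcal P_{\ell+1},
\end{equation}
then $\|\P g\|_{k,\gamma}\lesssim\|g\|_{k,\gamma}$. Every divergence-free $g\in W^0_\gamma$ satisfies \eqref{harm}.
\end{lemma}

\begin{proof}
H\"older's inequality gives $\int\jp x^\ell|g|\lesssim\|g\|_{0,\gamma}$. The last assertion follows by testing $g$ against the gradient of a truncation of $H$. Condition \eqref{harm} is inherited by the derivatives of $g$, so we may take $k=0$.

The operator $I-\P$ is bounded on $L^p$, and its kernel off the diagonal is $\nabla^2\Gamma(x-y)$. For $|x|\ge1$, let $T(x,y)$ be the Taylor polynomial of degree $\ell$ of $y\mapsto\nabla^2\Gamma(x-y)$ at $y=0$; for $|x|<1$, let $T(x,y)=0$. Each row of $T(x,\cdot)$ is the gradient of an element of $\mathcal P_{\ell+1}$, because Taylor polynomials of harmonic functions are harmonic. Hence $\int T(x,y)g(y)\dd y=0$.

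Let $A_0=B_1$ and $A_j=B_{2^j}\setminus B_{2^{j-1}}$ for $j\ge1$. With $g_j=g\mathbf 1_{A_j}$, we have
\[
(I-\P)g=\sum_{j\ge0}h_j,\qquad h_j:=(I-\P)g_j-\int T(\cdot,y)g_j(y)\dd y.
\]
For $x\in A_i$ and $y\in A_j$,
\[
|\nabla^2\Gamma(x-y)-T(x,y)|\lesssim
\begin{cases}
2^{-in}\,2^{(j-i)(\ell+1)}&\text{if }j\le i-2,\\
2^{-in}\,2^{(j-i)\ell}&\text{if }j\ge i+2.
\end{cases}
\]
When $|i-j|\le1$, we use instead $|T(x,y)|\lesssim2^{-in}$ and the $L^p$-boundedness of $\P$. Since $n/p=1/4$, H\"older's inequality gives in all cases
\[
2^{i\gamma}\|h_j\|_{L^p(A_i)}\lesssim2^{-|i-j|/4}\,2^{j\gamma}\|g_j\|_{L^p}.
\]
Young's inequality for sequences concludes the proof.
\end{proof}

Let $H_1,\ldots,H_d$ be a basis of $\mathcal P_{m+2}$. Their gradients are linearly independent on $B_r$, so there are vector fields $\phi_1,\ldots,\phi_d\in C_0^\infty(B_r)$ with $\int\phi_i\cdot\nabla H_j=\delta_{ij}$. We define
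\[
\Lambda g:=\sum_{j=1}^d\Bigl(\int g\cdot\nabla H_j\dd x\Bigr)\phi_j,\qquad Qg:=\P(g-\Lambda g).
\]
By Lemma~\ref{lem:leray} with $\ell=m+1$, the operator $Q$ is bounded on every $W^k_{\sigma+1}$. For $g\in W^0_{\sigma+1}$ and scalar $q\in W^1_{\sigma+1}$,
\begin{equation}
\label{Qprop}
Qg=g\ \text{ if }\divv g=0,\qquad Q\Lambda g=0,\qquad\int\Lambda g=\int g,\qquad Q\nabla q=0.
\end{equation}
The third identity holds because $x_i\in\mathcal P_{m+2}$. The fourth is clear for $q\in C_0^\infty$ and follows in general by density. For an open set $O$, we put
\[
\CC(O):=\{Qg:\ g\in C_0^\infty(O;\R^n)\}\subset\HH^\infty.
\]

\begin{lemma}
\label{lem:dense}
The space $\CC(\R^n)$ is dense in $\HH^1$.
\end{lemma}

\begin{proof}
Let $Z=\{g\in C_0^\infty:\Lambda g=0\}$. A continuous linear form on $W^1_\sigma$ vanishing on $Z$ is given on test functions by $g\mapsto\int g\cdot\nabla H$, for some $H\in\mathcal P_{m+2}$. If $H$ had degree $m+2$, then for a suitable $g$ its value at $g(\cdot/R)$ would grow like $R^N$, whereas $\|g(\cdot/R)\|_1\lesssim R^{N-1/4}$. So $H\in\mathcal P_{m+1}$, and the form vanishes on $\HH^1$ by Lemma~\ref{lem:leray} with $\ell=m$. By the Hahn--Banach theorem, each $a\in\HH^1$ is the limit in $W^1_\sigma$ of a sequence $g_k\in Z$. The same lemma gives $\|Qg_k-a\|_1=\|\P(g_k-a)\|_1\lesssim\|g_k-a\|_1\to0$.
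\end{proof}

We now consider the equation
\begin{equation}
\label{NSQ}
\partial_tu-\Delta u+Q(u\cdot\nabla u)=\eta,\qquad u(0)=a,
\end{equation}
in its integral form, where $\eta$ is a step function of time with values in $\CC(K)$. If $\eta(t)=Qg(t)$, then \eqref{NSQ} is the system \eqref{NS} with the force
\begin{equation}
\label{realforce}
\F=\Lambda(u\cdot\nabla u)+g-\Lambda g.
\end{equation}
This force is supported in $K$, and it has zero mean by \eqref{Qprop}.

\begin{lemma}
\label{lem:local}
\begin{enumerate}[label=\alph*)]
\item For $a\in\HH^1$, equation \eqref{NSQ} has a unique maximal solution $u\in C([0,T^*);\HH^1)$, which can be continued as long as $\|u(t)\|_1$ stays bounded. It belongs to $C((0,T^*);\HH^k)$ for all $k$. If $\tau<T^*$, the solutions with the same $\eta$ and with data near $a$ exist on $[0,\tau]$ and depend continuously on the data in $C([0,\tau];\HH^1)$.
\item If $a\in L^\infty_N$ is divergence-free and $\eta=0$, then for all small $\tau>0$ there is a solution such that
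\begin{equation}
\label{class}
\sup_{0<t\le\tau}\bigl(|u(t)|_\sigma+\sqrt t\,\|u(t)\|_1\bigr)<\infty.
\end{equation}
\item If a solution of \eqref{NSQ} satisfies \eqref{class} for some finite $\tau$, then
\[
\sup_{0<t\le\tau}|u(t)-e^{t\Delta}a|_{\sigma+1}<\infty.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau\le1$. For $k\ge1$, consider the norm $\sup_{0<t\le\tau}(\|u(t)\|_k+\sqrt t\,\|u(t)\|_{k+1})$; for $k=0$, consider the norm in \eqref{class}. If $u$ and $v$ have norm one, \eqref{prod} gives $\|Q(u\cdot\nabla v)(s)\|_k\lesssim s^{-1/2}$. By \eqref{heat}, the bilinear map
\[
(u,v)\mapsto\int_0^te^{(t-s)\Delta}Q(u\cdot\nabla v)(s)\dd s
\]
has norm $\OO(\tau^{1/2})$ if $k\ge1$, and $\OO(\tau^{3/8})$ if $k=0$. The contraction principle provides a solution on an interval whose length depends only on $\eta$ and on $\|a\|_k$, or on $|a|_N$ if $k=0$. This proves b), as well as existence and continuation in a).

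Uniqueness and continuous dependence follow from the bound $\|Q(u\cdot\nabla v)\|_0\lesssim\|u\|_1\|v\|_1$, from \eqref{heat}, and from Gronwall's lemma with the kernel $(t-s)^{-1/2}$. If $u$ is locally bounded in $\HH^k$ on $(0,T^*)$, we restart the above construction from each positive time and find, by uniqueness, that $u$ is locally bounded in $\HH^{k+1}$. Continuity in every $\HH^k$ then follows from the integral equation.

Finally, under \eqref{class} we have $\|\eta(s)-Q(u\cdot\nabla u)(s)\|_{0,\sigma+1}\le Cs^{-1/2}$ on $(0,\tau]$. So \eqref{heat} bounds $|u(t)-e^{t\Delta}a|_{\sigma+1}$ by $C\int_0^t(t-s)^{-1/8}s^{-1/2}\dd s$, which proves c).
\end{proof}

\subsection{Steering large data with finitely many profiles}

Let $\zeta=Qg\in\CC(K)$, with $g\in C_0^\infty(K)$. Then $\Omega_\zeta=\Omega_{g-\Lambda g}$ is compactly supported in $K$. Using $\Lambda\Delta=0$ and $\zeta\cdot\nabla\zeta=\Omega_\zeta\zeta+\frac12\nabla|\zeta|^2$, we obtain
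\begin{equation}
\label{closed}
\Delta\zeta=Q\Delta(g-\Lambda g)\in\CC(K),\qquad Q(\zeta\cdot\nabla\zeta)=Q(\Omega_\zeta\zeta)\in\CC(K).
\end{equation}
For $w\in\HH^1$, the bracket $[\zeta,w]$ is divergence-free, so that
\begin{equation}
\label{Lzeta}
L_\zeta w:=Q(\zeta\cdot\nabla w+w\cdot\nabla\zeta)=[\zeta,w]+2Q(w\cdot\nabla\zeta).
\end{equation}

Let $\Theta_t^\zeta$ be the flow of $\zeta$. It preserves volume, and $\Theta_t^\zeta-\mathrm{Id}$ is bounded with all its derivatives, locally uniformly in $t$. The push-forward of vector fields by $\Theta_t^\zeta$ is thus a strongly continuous group on each $\HH^k$, whose generator is $-[\zeta,\cdot]$ on $\HH^{k+1}$. For $k\ge1$, the last term in \eqref{Lzeta} is a bounded operator on $\HH^k$, by \eqref{prod}. By bounded perturbation, we obtain a strongly continuous group
\[
S_\zeta(t)=e^{-tL_\zeta},\qquad t\in\R,
\]
on every $\HH^k$ with $k\ge1$, and the domain of its generator contains $\HH^{k+1}$. Note that $S_{c\zeta}(t)=S_\zeta(ct)$ for $c\in\R$.

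\begin{lemma}
\label{lem:scaling}
Let $\zeta,\eta\in\CC(K)$ and $a\in\HH^1$. Let $u_\delta$ be the solution of \eqref{NSQ} with initial datum $a+\delta^{-1}\zeta$ and with the constant control
\[
\eta_\delta:=\delta^{-1}(\eta-\Delta\zeta)+\delta^{-2}Q(\zeta\cdot\nabla\zeta).
\]
For small $\delta>0$, this solution exists on $[0,\delta]$, and
\[
u_\delta(\delta)-\delta^{-1}\zeta\longrightarrow S_\zeta(1)a+\int_0^1S_\zeta(s)\eta\dd s\qquad\text{in $\HH^1$, as $\delta\to0$}.
\]
\end{lemma}

\begin{proof}
The field $v(t)=u_\delta(\delta t)-\delta^{-1}\zeta$ satisfies $v(0)=a$ and
\[
\partial_tv+L_\zeta v=\eta+\delta\Delta v-\delta Q(v\cdot\nabla v).
\]
Given $\varepsilon>0$, choose $a'\in\HH^\infty$ with $\|a-a'\|_1\le\varepsilon$, by Lemma~\ref{lem:dense}. Set $w(t)=S_\zeta(t)a'+\int_0^tS_\zeta(s)\eta\dd s$ and $z=v-w$. By \eqref{Lzeta},
\[
\partial_tz+\zeta\cdot\nabla z-\delta\Delta z=Mz+\delta E,
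\]
where $Mz=z\cdot\nabla\zeta-2Q(z\cdot\nabla\zeta)$ and $E=\Delta w-Q(v\cdot\nabla v)$. We have $\|Mz\|_1\le C\|z\|_1$. Here and below, $C$ may depend on $\zeta$, but not on $a'$ or on $\delta\in(0,1]$.

Let $Z$ be one of the scalar functions $z_i$ or $\partial_jz_i$. It solves
\[
\partial_tZ+\zeta\cdot\nabla Z-\delta\Delta Z=h+\delta E_i\qquad\text{or}\qquad
\partial_tZ+\zeta\cdot\nabla Z-\delta\Delta Z=h+\delta\partial_jE_i,
\]
with $\|h\|_0\le C\|z\|_1$. We multiply by $\rho|Z|^{p-2}Z$, where $\rho=\jp x^{p\sigma}$, and integrate by parts, which is legitimate for $t>0$ by Lemma~\ref{lem:local}. As $|\nabla\rho|\le C\rho$, we find
\[
\begin{split}
\frac1p\frac{\mathrm d}{\mathrm dt}\int\rho|Z|^p+(p-1)\delta\int\rho|Z|^{p-2}|\nabla Z|^2
\le{}&C\int\rho\bigl(|Z|^p+|h||Z|^{p-1}\bigr)\\
&+C\delta\int\rho|Z|^{p-2}\bigl(|Z|+|E|\bigr)\bigl(|\nabla Z|+|Z|\bigr).
\end{split}
\]
The terms containing $\nabla Z$ on the right are absorbed by Young's inequality, at the cost of $C\delta\int\rho(|Z|^p+|E|^2|Z|^{p-2})$. Therefore the quantity $Y=(\sum_Z\int\rho|Z|^p)^{2/p}$, which is equivalent to $\|z\|_1^2$, satisfies
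\[
Y'\le CY+C\delta\|E\|_0^2.
\]
As long as $t\le1$ and $\|z\|_1\le1$, estimate \eqref{prod} bounds $\|E\|_0$ independently of $\delta$. Gronwall's lemma then gives
\[
\|z(t)\|_1^2\le C\varepsilon^2+C'\delta,
\]
with $C'$ depending on $a'$ but not on $\delta$. If $\varepsilon$ and then $\delta$ are small, a continuity argument shows that $v$ exists on $[0,1]$ and that this bound holds there. Since $\|S_\zeta(1)(a-a')\|_1\le C\varepsilon$, the lemma follows.
\end{proof}

We now fix the controls. By (P3) and a truncation, every divergence-free polynomial field coincides on $B_{3r}$ with a divergence-free field in $C_0^\infty(K)$. Let $\zeta_i$ be such a truncation of $e_i$. Let $\zeta_A$ be such a truncation of $x\mapsto Ax$, where $A$ runs over a basis of the traceless matrices. These fields belong to $\CC(K)$ by \eqref{Qprop}.

Let $\varphi_0,\varphi_1$ be the functions of Lemma~\ref{lem:two} and $\VV_0$ the finite family of Lemma~\ref{lem:span}, both in Appendix~\ref{app}. We let $\VV$ consist of the $\zeta_i$, the $\zeta_A$ and the elements of $\VV_0$, and we set
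\[
\UU:=\mathrm{span}\bigl\{\nabla_{ij}\varphi_0,\ \nabla_{ij}\varphi_1,\ \zeta,\ \Delta\zeta,\ Q(\zeta\cdot\nabla\zeta)\ :\ i\ne j,\ \zeta\in\VV\bigr\}.
\]
By \eqref{closed}, $\UU$ is a finite-dimensional subspace of $\CC(K)$. It depends only on $n$, $m$ and $K$.

\begin{proposition}
\label{prop:control}
For all $a,b\in\HH^1$ and $\varepsilon>0$, there exist $\tau\in(0,\varepsilon)$ and a step function $\eta\colon[0,\tau]\to\UU$ such that the solution of \eqref{NSQ} exists on $[0,\tau]$ and satisfies $\|u(\tau)-b\|_1<\varepsilon$.
\end{proposition}

\begin{proof}
Write $a\reach b$ if the conclusion holds for the pair $(a,b)$ and every $\varepsilon>0$. For fixed $a$, the set of such $b$ is closed. The relation is transitive, by the continuous dependence in Lemma~\ref{lem:local}. Hence
\[
\WW:=\{w\in\HH^1:\ a\reach a+cw\ \text{ for all }a\in\HH^1,\ c\in\R\}
\]
is a closed linear subspace of $\HH^1$. We have to prove that $\WW=\HH^1$.

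\medskip
\noindent\emph{Step 1: invariance of $\WW$.}
Lemma~\ref{lem:scaling} with $\zeta=0$ shows that $\UU\subset\WW$. Let now $\zeta$ be a real multiple of an element of $\VV$, and apply the same lemma with $\eta=0$. The control $\eta_\delta$ belongs to $\UU$, and it drives $a+\delta^{-1}\zeta$ to $u_\delta(\delta)$ in time $\delta$. As $\zeta\in\WW$, we also have
\[
a\reach a+\delta^{-1}\zeta\qquad\text{and}\qquad u_\delta(\delta)\reach u_\delta(\delta)-\delta^{-1}\zeta.
\]
We fix $\delta$ small and concatenate these three moves, using continuous dependence. This gives $a\reach S_\zeta(1)a$. Thus $a\reach S_\zeta(t)a$ for all $\zeta\in\VV$ and all $t\in\R$, of either sign. If $w\in\WW$, it follows that
\[
a\reach S_\zeta(-t)a\reach S_\zeta(-t)a+cw\reach a+cS_\zeta(t)w.
\]
Consequently,
\begin{equation}
\label{inv}
S_\zeta(t)\WW\subset\WW,\qquad L_\zeta(\WW\cap\HH^2)\subset\WW\qquad(\zeta\in\VV,\ t\in\R),
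\end{equation}
the second inclusion being obtained by differentiating the first at $t=0$.

\medskip
\noindent\emph{Step 2: $\WW$ contains the divergence-free fields of $C_0^\infty(B_r)$.}
By \eqref{Lzeta}, $L_{\zeta_i}$ acts as $\partial_i$ on divergence-free fields in $C_0^\infty(B_{3r})$. Hence, if $w$ is smooth, divergence-free and supported in $\overline B_r$, then
\[
w(\cdot-h)=S_{\zeta_n}(h_n)\cdots S_{\zeta_1}(h_1)w\qquad\text{for }|h|<2r.
\]
By \eqref{inv}, $\WW$ contains these translates for $w=\nabla_{ij}\varphi_0$ and $w=\nabla_{ij}\varphi_1$.

Let $\psi\in C_0^\infty(B_r)$. With the notation of Lemma~\ref{lem:two},
\[
\nabla_{ij}(\psi*\varphi_k)=\int(\psi*\mu_k)(h)\,\nabla_{ij}\varphi_0(\cdot-h)\dd h+\int(\psi*\nu_k)(h)\,\nabla_{ij}\varphi_1(\cdot-h)\dd h.
\]
Both integrals are over compact subsets of $B_{2r}$, so this field belongs to $\WW$. Since $(\varphi_k)$ is an approximate identity, we get $\nabla_{ij}\psi\in\WW$ by letting $k\to\infty$. The claim follows from (P2).

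\medskip
\noindent\emph{Step 3: $\CC(B_r)\subset\WW$.}
Let $w\in C_0^\infty(B_r)$ be divergence-free. By \eqref{Lzeta},
\[
2Q(Aw)=L_{\zeta_A}w-[\zeta_A,w].
\]
The first term on the right is in $\WW$ by Step 2 and \eqref{inv}. The second is a divergence-free field in $C_0^\infty(B_r)$, so it is in $\WW$ too. Thus $Q(Aw)\in\WW$ for all traceless $A$. As $Qw=w\in\WW$, this holds for every matrix $A$.

Given $i$ and $j$, we pick $k\ne j$ and take $w=\nabla_{kj}\psi$ and $A=e_ie_k^\top$. Then $Aw=(\partial_j\psi)e_i$. By (P1), we deduce that $Qg\in\WW$ for all $g\in C_0^\infty(B_r)$ with zero mean. The general case follows from \eqref{Qprop}, since $Qg=Q(g-\Lambda g)$ and $g-\Lambda g$ has zero mean.

\medskip
\noindent\emph{Step 4: propagation to the whole space.}
Let $\zeta\in\VV_0$, so that $\Omega_\zeta$ is compactly supported in $B_r$. Denote by $\mathcal L_\zeta g=\zeta\cdot\nabla g+(D\zeta)^\top g$ the Lie derivative of $g$, viewed as a one-form. We have
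\[
\zeta\cdot\nabla w+w\cdot\nabla\zeta=\mathcal L_\zeta w+\Omega_\zeta w,\qquad\mathcal L_\zeta\nabla q=\nabla(\zeta\cdot\nabla q).
\]
For $g\in C_0^\infty(\R^n)$, write $Qg=g-\Lambda g-\nabla q$, where $\nabla q$ belongs to every $W^k_{\sigma+1}$. By \eqref{Qprop} and Step 3,
\begin{equation}
\label{comm}
L_\zeta Qg-Q\mathcal L_\zeta g=Q\bigl(\Omega_\zeta Qg-\mathcal L_\zeta\Lambda g\bigr)\in\CC(B_r)\subset\WW.
\end{equation}
Let $g_t=(D\Theta^\zeta_{-t})^\top(g\circ\Theta^\zeta_{-t})$. It solves $\partial_tg_t+\mathcal L_\zeta g_t=0$, and its support is the image of that of $g$ under $\Theta_t^\zeta$. By \eqref{comm}, the function $k(t):=(\partial_t+L_\zeta)Qg_t$ is continuous with values in $\WW$. Duhamel's formula
\[
Qg_t=S_\zeta(t)Qg+\int_0^tS_\zeta(t-s)k(s)\dd s
\]
and \eqref{inv} show that $Qg\in\WW$ implies $Qg_t\in\WW$ for all $t\in\R$.

Let $O$ be the union of all the open sets $O'$ such that $\CC(O')\subset\WW$. A partition of unity gives $\CC(O)\subset\WW$. We have $B_r\subset O$, and we have just seen that $O$ is invariant under the flows of the fields in $\VV_0$. Its complement is therefore invariant as well.

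Suppose that $x\notin O$. Then $x\notin B_r$, and Lemma~\ref{lem:span} provides $\zeta^1,\ldots,\zeta^n\in\VV_0$ which are linearly independent at $x$. The map
\[
(t_1,\ldots,t_n)\mapsto\Theta^{\zeta^1}_{t_1}\circ\cdots\circ\Theta^{\zeta^n}_{t_n}(x)
\]
is a local diffeomorphism at the origin, with values in $\R^n\setminus O$. So $\R^n\setminus O$ is open. By connectedness $O=\R^n$, and Lemma~\ref{lem:dense} yields $\WW=\HH^1$.
\end{proof}

\subsection{The large-time stage}

Let $\chi$ be the function of Appendix~\ref{app} and $\chi_\alpha=\frac{(-1)^{|\alpha|}}{\alpha!}\partial^\alpha\chi$, so that
\begin{equation}
\label{chi}
\int x^\beta\chi_\alpha(x)\dd x=\delta_{\alpha\beta}\qquad(|\alpha|,|\beta|\le m).
\end{equation}
Following \cite{BraPag}, we set
\[
\begin{split}
R_m(u,v)&:=u\otimes v-\sum_{|\alpha|\le m-1}\chi_\alpha\int y^\alpha(u\otimes v)(y,\cdot)\dd y,\\
\widetilde B_m(u,v)(t)&:=\int_0^te^{(t-s)\Delta}\P\,\divv R_m(u,v)(s)\dd s,
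\end{split}
\]
the sum being empty if $m=0$. The moments of $R_m(u,v)$ of order at most $m-1$ vanish. The next two lemmas refine the Taylor expansion arguments of \cite{BraPag}. In their proofs, $D:=|x|+\sqrt t$.

\begin{lemma}
\label{lem:heat}
Let $b\in L^\infty_\sigma$ be such that $\int y^\alpha b(y)\dd y=0$ for $|\alpha|\le m$. Then
\[
\|e^{t\Delta}b\|_{X_\sigma}\lesssim|b|_\sigma,\qquad\|e^{t\Delta}b\|_{X_N}\lesssim|b|_N+\int|y|^{m+1}|b(y)|\dd y.
\]
\end{lemma}

\begin{proof}
For $D\le1$ we use $|e^{t\Delta}b|\le\|b\|_{L^\infty}$. For $D\ge1$, we subtract from $G(x-y,t)$ its Taylor polynomial of degree $m$ in $y$. If $|y|\le D/2$ and $0\le\theta\le1$, then $|x-\theta y|+\sqrt t\ge D/2$. So \eqref{kernels} gives
\[
|e^{t\Delta}b(x)|\lesssim D^{-N}\int_{|y|\le D/2}|y|^{m+1}|b|\dd y+\sum_{j=0}^mD^{-n-j}\int_{|y|>D/2}|y|^j|b|\dd y+\esup_{|y|>D/2}|b(y)|.
\]
Since $n+m<\sigma<n+m+1$, each term is $\lesssim D^{-\sigma}|b|_\sigma$. The last two terms are also $\lesssim D^{-N}|b|_N$, which gives the second estimate.
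\end{proof}

\begin{lemma}
\label{lem:bilin}
For $u,v\in X_\sigma$, we have $\|\widetilde B_m(u,v)\|_{X_N}\lesssim\|u\|_{X_\sigma}\|v\|_{X_\sigma}$.
\end{lemma}

\begin{proof}
Assume that $u$ and $v$ have norm one, and write $R=R_m(u,v)$. For $0\le j\le m$,
\[
\int|y|^j|u\otimes v|(y,s)\dd y\lesssim(1+\sqrt s)^{n+j-2\sigma}=(1+\sqrt s)^{-(N+m-j)}.
\]
The coefficients of the $\chi_\alpha$ in $R$ are thus $\lesssim(1+\sqrt s)^{-(N+1)}$. As $\chi$ has compact support, $2\sigma\ge N+1$ and $N\ge3$, we obtain
\begin{equation}
\label{Rest}
|R(y,s)|\lesssim\bigl(1+|y|+\sqrt s\bigr)^{-(N+1)},\qquad\int_0^\infty\!\!\int|y|^m|R(y,s)|\dd y\dd s\lesssim1.
\end{equation}
For $D\le1$, the bound on $\|F(\cdot,t)\|_{L^1}$ gives $|\widetilde B_m(u,v)|\lesssim1$.

Let $D\ge1$. In the integral $\int_0^t\!\int F(x-y,t-s)R(y,s)\dd y\dd s$, the region where $|y|>D/4$ or $\sqrt s>D/4$ contributes at most $C\sqrt t\,D^{-(N+1)}\le CD^{-N}$, by \eqref{Rest}. In the remaining region,
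\[
|x-\theta y|+\sqrt{t-s}\ge D-|y|-\sqrt s\ge D/2\qquad(0\le\theta\le1).
\]
There we expand $F(x-y,t-s)$ in $y$ up to degree $m-1$. By \eqref{kernels}, the remainder is $\lesssim D^{-N}|y|^m$. For the term of order $\alpha$, the vanishing of the moments of $R$ gives
\[
\begin{split}
|\partial^\alpha F(x,t-s)|\,\Bigl|\int_{|y|\le D/4}y^\alpha R\dd y\Bigr|
&\lesssim D^{-(n+1+|\alpha|)}\int_{|y|>D/4}|y|^{|\alpha|}|R|\dd y\\
&\lesssim D^{-N}\int|y|^m|R|\dd y.
\end{split}
\]
We conclude by integrating in $s$ and using \eqref{Rest}.
\end{proof}

\begin{lemma}
\label{lem:small}
There is $\kappa>0$ with the following property. Let $b$ be a divergence-free field satisfying \eqref{hyp1}, \eqref{hyp2} and $|b|_\sigma\le\kappa$. Then \eqref{NS} has a solution $u\in X_N$ with initial datum $b$, for a force $\F$ which is a linear combination of the fields $(\partial^\alpha\chi)e_i$, $1\le|\alpha|\le m+2$, with coefficients bounded by $C(1+t)^{-(n+3+m)/2}$.
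\end{lemma}

\begin{proof}
Let $b_*:=\sum_{|\alpha|\le m}\chi_\alpha\int y^\alpha b(y)\dd y$. The coefficients in this sum are $\lesssim|b|_\sigma$, and by \eqref{chi} the moments of $b-b_*$ vanish up to order $m$. Moreover $\widehat{b_*}=\widehat\chi P$, where $P$ is the Taylor polynomial of degree $m$ of $\widehat b$ at the origin. From $\xi\cdot\widehat b(\xi)=0$ we deduce that $\xi\cdot P(\xi)=0$. Hence $b_*$ is divergence-free, and $\int b=P(0)=0$.

Fix $\theta\in C^\infty([0,\infty))$ with $\theta(0)=1$ and $\theta(t)=0$ for $t\ge1$, and set
\[
U(t):=e^{t\Delta}(b-b_*)+\theta(t)b_*.
\]
Then $U(0)=b$ and $\partial_tU-\Delta U=\theta'b_*-\theta\Delta b_*$. By Lemma~\ref{lem:heat}, $\|U\|_{X_\sigma}\lesssim\kappa$ and $U\in X_N$.

Since $X_N\subset X_\sigma$, Lemma~\ref{lem:bilin} and the contraction principle provide, for small $\kappa$, a solution $u\in X_\sigma$ of
\[
u=U-\widetilde B_m(u,u).
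\]
Both terms on the right belong to $X_N$, so $u\in X_N$. This field solves \eqref{NS} with
\[
\F=\theta'b_*-\theta\Delta b_*+\divv\sum_{|\alpha|\le m-1}\chi_\alpha\int y^\alpha(u\otimes u)(y,t)\dd y.
\]
The first two terms vanish for $t\ge1$. As $u\in X_N$, the integrals in the last term are bounded by $C(1+\sqrt t)^{n+m-1-2N}=C(1+\sqrt t)^{-(n+3+m)}$.
\end{proof}

\subsection{End of the proof}

Choose a basis $Qg_1,\ldots,Qg_L$ of $\UU$, with $g_l\in C_0^\infty(K)$. Let $\mathcal F$ be the space of the fields with zero mean in the span of the $g_l$, the $\phi_j$ and the $(\partial^\alpha\chi)e_i$ with $|\alpha|\le m+2$. By (P1), $\mathcal F$ has a basis $\divv\Phi_1,\ldots,\divv\Phi_J$ with $\Phi_j\in C_0^\infty(K;\R^{n\times n})$. These are the profiles of the theorem.

If $\eta$ takes its values in $\UU$, the force \eqref{realforce} takes its values in $\mathcal F$. Under condition \eqref{class} its coefficients are bounded, because
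\[
\Bigl|\int(u\cdot\nabla u)\cdot\nabla H_j\Bigr|=\Bigl|\int u\otimes u:\nabla^2H_j\Bigr|\lesssim|u|_\sigma^2.
\]
The force of Lemma~\ref{lem:small} also takes its values in $\mathcal F$. All these forces are therefore of the form \eqref{force}.

Let $u_0$ satisfy \eqref{hyp1}, and let $\varepsilon>0$. We first solve \eqref{NSQ} with $\eta=0$ on a short interval, by Lemma~\ref{lem:local}~b). The final state belongs to $\HH^1$, and we apply Proposition~\ref{prop:control} to it with the target $0$. This gives $\tau>0$ and a solution of \eqref{NSQ} on $[0,\tau]$, with datum $u_0$ and control in $\UU$, which satisfies \eqref{class} and
\begin{equation}
\label{steered}
\|u(\tau)\|_1<\varepsilon.
\end{equation}

\medskip
\noindent{\it Proof of assertion i) of Theorem \ref{th:1}.}
The zero field solves \eqref{NSQ} with $\eta=0$ on $[0,T]$. By Lemma~\ref{lem:local}~a), if $\varepsilon$ is small enough, $u$ can be continued in $\HH^1$ up to the time $\tau+T$, with $\eta=0$ after the time $\tau$. Since $\sigma+1=n+m+\frac32$, Lemma~\ref{lem:local}~c) gives \eqref{conc1}.

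By \eqref{heat}, $|e^{t\Delta}u_0|_N$ is bounded on $[0,T]$. If $u_0=o(|x|^{-N})$, then $u_0$ is a limit in $L^\infty_N$ of elements of $L^\infty_{N+1}$, and \eqref{heat} shows that $e^{t\Delta}u_0=o(|x|^{-N})$ uniformly on $[0,T]$. The last two claims of i) follow.

\medskip
\noindent{\it Proof of assertion ii) of Theorem \ref{th:1}.}
We choose $\varepsilon$ so that \eqref{steered} implies $|u(\tau)|_\sigma\le\kappa$. By Lemma~\ref{lem:local}~c),
\[
|u(x,t)-e^{t\Delta}u_0(x)|\le C\jp x^{-N-1/2}\qquad(0\le t\le\tau).
\]
Hence \eqref{conc2} holds on $[0,\tau]$. Since $\jp x^{m+1-N-1/2}$ is integrable, $u(\tau)$ satisfies both \eqref{hyp1} and \eqref{hyp2}. We continue $u$ for $t\ge\tau$ by the solution of Lemma~\ref{lem:small} with $b=u(\tau)$. The resulting global solution and its force satisfy \eqref{conc2}.\hfill\qed

\section{Proof of Proposition \ref{prop:sharp}}

Let $\psi\in C_0^\infty(\R^n)$ be supported in the ball of center $3Re_1$ and radius $R$, with $\|\partial_1\psi\|_{L^2}\ne\|\partial_2\psi\|_{L^2}$. Let $u_0$ be any nonzero multiple of $\nabla_{12}\psi$. Then
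\begin{equation}
\label{nonzero}
\int(u_{0,1}+iu_{0,2})^2\dd x\ne0.
\end{equation}
Suppose that a solution $u$ as in the statement exists. Let $\lambda=x_1+ix_2$ and $H(x)=h(\lambda)$, where $h$ is a complex polynomial. The field $\nabla H=h'(\lambda)(1,i,0,\ldots,0)$ is divergence-free and harmonic. By (P3) and the rapid decay of $u$, we can test \eqref{NS} against divergence-free truncations of $\nabla H$ and pass to the limit. As $\int u(t)\cdot\nabla H=0$ for all $t$, we find
\[
\int_0^t\!\!\int\Bigl(h''(\lambda)(u_1+iu_2)^2+h'(\lambda)(\F_1+i\F_2)\Bigr)\dd x\dd s=0.
\]
The integral equation shows that $u(s)\to u_0$ uniformly as $s\to0$. We divide by $t$ and let $t\to0$, using dominated convergence in the first term. Taking $h''=P$ and $h'(0)=0$, we obtain, for every polynomial $P$,
\[
\Bigl|\int P(\lambda)(u_{0,1}+iu_{0,2})^2\dd x\Bigr|\le C\max_{|\lambda|\le R}|P(\lambda)|,
\]
with $C$ independent of $P$. By Runge's theorem, there are polynomials converging uniformly to $0$ on $\{|\lambda|\le R\}$ and to $1$ on $\{|\lambda-3R|\le R\}$. This contradicts \eqref{nonzero}.\hfill\qed

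\appendix

\section{Construction of the spatial control profiles}
\label{app}

The monomials of degree at most $m$ are linearly independent on $K$. Hence there is $\chi\in C_0^\infty(K)$ with $\int\chi=1$ and $\int x^\beta\chi=0$ for $0<|\beta|\le m$. As in \cite{BraPag}, an integration by parts gives \eqref{chi}.

For the other profiles, we fix a radial probability density $\varrho\in C_0^\infty(B_1)$, and we put $r_k=2^{-k-1}r$ and $\varrho_k=r_k^{-n}\varrho(\cdot/r_k)$. The next construction runs Euclid's algorithm backwards in a convolution algebra.

\begin{lemma}
\label{lem:two}
There exist smooth probability densities $\varphi_k$ supported in $\overline B_{2r_k}$, and finite signed measures $\mu_k,\nu_k$ supported in $\overline B_r$, such that
\[
\varphi_k=\mu_k*\varphi_0+\nu_k*\varphi_1\qquad\forall k\ge0.
\]
\end{lemma}

\begin{proof}
Let $\varepsilon_k=2^{-k-1}$. We first find probability measures $\varphi_k$, supported in $\overline B_{2r_k}$, such that
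\begin{equation}
\label{euclid}
\varphi_k=(1-\varepsilon_k)\,\varrho_k*\varphi_{k+1}+\varepsilon_k\varphi_{k+2}\qquad\forall k\ge0.
\end{equation}
For $M\ge1$, let $\varphi^M_M$ and $\varphi^M_{M+1}$ be the Dirac mass at the origin, and define $\varphi^M_{M-1},\ldots,\varphi^M_0$ by \eqref{euclid}. The support condition is preserved, because $r_k+2r_{k+1}=2r_k$. A diagonal weak-$*$ limit as $M\to\infty$ gives the required measures.

Iterating \eqref{euclid} on its last term, we get
\[
\varphi_k=\sum_{j\ge0}c_{k,j}\,\varrho_{k+2j}*\varphi_{k+2j+1},\qquad0\le c_{k,j}\le\prod_{i=0}^{j-1}\varepsilon_{k+2i}\le2^{-j^2},
\]
with convergence in total variation. For every integer $q$, we have $\|\varrho_{k+2j}*\varphi_{k+2j+1}\|_{C^q}\le C_{k,q}4^{j(n+q)}$. The series therefore converges in $C^q$, and $\varphi_k$ is smooth.

Finally, \eqref{euclid} can be read as
\[
\varphi_{k+2}=\varepsilon_k^{-1}\bigl(\varphi_k-(1-\varepsilon_k)\varrho_k*\varphi_{k+1}\bigr).
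\]
For $k=0,1$ the desired representation is trivial. By induction it holds for all $k\ge2$, with $\mu_k$ and $\nu_k$ supported in the closed ball of radius $r_0+\cdots+r_{k-2}<r$.
\end{proof}

\begin{lemma}
\label{lem:span}
There is a finite family $\VV_0\subset\CC(K)$ such that $\Omega_\zeta$ is compactly supported in $B_r$ for every $\zeta\in\VV_0$, and the vectors $\zeta(x)$, $\zeta\in\VV_0$, span $\R^n$ for every $x\notin B_r$.
\end{lemma}

\begin{proof}
Let $\VV_0$ consist of the fields $\zeta=\P((\partial^\alpha\varrho_0)e_i)$, with $|\alpha|=m+2$ and $1\le i\le n$. The polynomials $\nabla H_j$ have degree at most $m+1$, so $\Lambda((\partial^\alpha\varrho_0)e_i)=0$ and $\zeta\in\CC(K)$. The matrix $\Omega_\zeta$ is supported in $\overline B_{r/2}$. By the mean value property, $\Gamma*\varrho_0=\Gamma$ outside this ball, and therefore $\zeta=-\nabla\partial_i\partial^\alpha\Gamma$ there.

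Let $x\notin B_r$, and let $\xi\in\R^n$ be orthogonal to all the vectors $\zeta(x)$. Then all the derivatives of order $m+3$ of $h=\xi\cdot\nabla\Gamma$ vanish at $x$. As $h$ is homogeneous of degree $1-n<0$, Euler's identity
\[
x\cdot\nabla\partial^\beta h=(1-n-|\beta|)\,\partial^\beta h
\]
shows, by downward induction, that the derivatives of lower order vanish at $x$ too. In particular $\nabla^2\Gamma(x)\xi=0$. The matrix $\nabla^2\Gamma(x)$ is a nonzero multiple of $I-n\,x\otimes x/|x|^2$, which is invertible for $n\ge2$. Hence $\xi=0$.
\end{proof}

\end{document}
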